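# Decoherence without a pointer basis: the optimal apparatus and the decoherence time

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that a random system Hamiltonian, a stochastic matrix integral (SMI), can reduce a superposition to the Born mixture of an observable without any pointer basis. We prove a precise form of this proposal and determine its cost. A $d$-level observable with gap $\Delta$ acts as the system's own Hamiltonian. The system is coupled with strength $g$ to an apparatus that is the same for all observables. For large gap, the least error achievable in time $\tau$ is exactly $\cos^2(g\tau/\sqrt{d+1})-1/d$ until this reaches zero, and a closed, unitarily invariant apparatus attains it. Giving up the pointer basis therefore slows decoherence by exactly $\sqrt{d+1}$ at every accuracy. Among SMIs, static Gaussian unitary noise is asymptotically optimal and reaches error $\epsilon$ in time $\sqrt{d\ln(1/\epsilon)}/g$. At fixed accuracy, the optimal decoherence time is of order $\sqrt d/g+1/\Delta$, uniformly in $d$, $g$ and $\Delta$.

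*Introduction.—* In the standard account of measurement, the basis in which coherence is lost is written into the interaction [1]. Zhang [2] asked how one mechanism could find the right basis for every observable. Starting from the Page–Wootters formula [3], that work argued that an SMI yields Born's rule with no pointer states. The argument is heuristic, and it leaves two questions open: how the fluctuations of the system Hamiltonian depend on the interaction strength, and how long decoherence takes.

Several earlier results bear on this proposal. Isotropic random Hamiltonians acting alone depolarize the system, and so do not preserve Born weights [4]. A basis can instead be supplied by the system's own Hamiltonian. Paz and Zurek [5] showed this for a weak, slow environment, and Wang *et al.* [6] estimated the time scale perturbatively. Gogolin [7] proved a general weak-coupling theorem that gives no time scale. The same mechanism underlies protective measurement [8]. Closest to our setting, Diósi [9] showed that a joint protective measurement of several observables finds the eigenbasis of an unknown Hamiltonian. When arbitrarily strong interactions are allowed, measuring an unknown Hamiltonian is limited by a time–energy relation [10] and can be done in a time independent of the dimension [11].

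We use the mechanism of Refs. [5,8,9]. What is new, to our knowledge, is the optimal performance at finite interaction strength. We give lower bounds for every apparatus and every SMI, together with constructions that meet them and explicit errors at finite gap. Two borrowed tools are central: the hybrid argument from quantum search [12] and an exact random-matrix formula of Brézin and Hikami [13].

*Decoherence with a pointer basis.—* Set $\hbar=1$ and $d\ge2$. Let $A=\sum_j a_jP_j$, with $P_j=|j\rangle\langle j|$, be nondegenerate. Complete decoherence with Born weights is the channel
$$\mathcal P_A(\rho)=\sum_j \operatorname{tr}(P_j\rho)\,P_j .$$
The *error* of a channel $\Phi$ is $\frac12\|\Phi-\mathcal P_A\|_\diamond$. This is the largest trace distance between the outputs over all inputs, including entangled ones.

We use two elementary facts. First, for channels with dilating isometries $Y$ and $Y'$, this distance is at most $\|Y-Y'\|$. Second, $\mathcal P_A$ is an average of $d$ conjugations by diagonal unitaries, one of which is the identity. Hence the channel $c\,\mathrm{id}+(1-c)\mathcal P_A$, with $0\le c\le1$, has error at most $c(1-1/d)$. The same holds if it is followed by any diagonal unitary.

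Consider an apparatus with a ready state $|0\rangle$ and orthogonal to it unit vectors $|s_j\rangle$, with $\langle s_j|s_k\rangle=-1/(d-1)$ for $j\neq k$. The interaction $g\sum_jP_j\otimes(|s_j\rangle\langle0|+\mathrm{h.c.})$ correlates $|j\rangle$ with
$$|O_j(\theta)\rangle=\cos\theta\,|0\rangle-i\sin\theta\,|s_j\rangle,\qquad \theta=g\tau. \tag{1}$$
Coherences are multiplied by $c=\cos^2\theta-\sin^2\theta/(d-1)$. While $c\geq0$, the error is at most $\cos^2\theta-1/d$. Error $\epsilon<1-1/d$ is thus reached at
$$\tau=\theta_\epsilon/g,\qquad \theta_\epsilon=\arccos\sqrt{\epsilon+1/d}. \tag{2}$$
Speed limits of this kind are known [14], and Eqs. (7) and (8) below confirm that (2) is optimal. However, this interaction contains the projectors $P_j$, so the apparatus has to be rebuilt for each observable.

*A universal apparatus and the SMI.—* The observable must enter the dynamics somewhere. The channels $\mathcal P_A$ for the qubit observables $\sigma_z$ and $\sigma_x$ are at distance at least $1/2$, so no single channel has error below $1/4$ for both. We therefore let $A$ act on the system alone, as an external field would:
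$$H(t)=A\otimes I_o+V_l(t). \tag{3}$$

A *device* consists of a random trajectory label $l$, an apparatus of any finite dimension prepared in $|0\rangle$, and a coupling $V_l(t)$ that is integrable in $t$. None of these depends on $A$. We work in the interaction picture of the apparatus, whose own Hamiltonian is unrestricted. That Hamiltonian absorbs the partial trace of the coupling, so $\operatorname{tr}_sV_l=0$. Any direct control of the system counts as part of $V_l$.

The device has *strength* at most $g$ if
$$\tfrac1d\,\mathbb E\,\langle0|\operatorname{tr}_sV_l(t)^2|0\rangle\le g^2\quad\text{for all }t. \tag{4}$$
Every interaction of norm at most $g$ qualifies. We write
$$\sigma^2=\frac{d\,g^2}{d^2-1},\qquad x=\sigma^2\tau^2 .$$

An *SMI* is a device with a trivial apparatus. Its channel is $\mathbb E\,K_l\rho K_l^\dagger$, where $K_l$ is the time-ordered propagator of $A+V_l(t)$. In the Heisenberg picture this is the average of the operator dressing of Ref. [2].

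We require a device to work for every $A$ whose eigenvalues are separated by at least $\Delta$. Let $\tau_{\rm app}(\epsilon)$ be the infimum of the times at which some device has error at most $\epsilon$ for all such $A$. Define $\tau_{\rm SMI}(\epsilon)$ in the same way for SMIs. For these $A$ and every $j$,
$$\sum_{k\ne j}\frac1{(a_j-a_k)^2}\le S:=\frac{\pi^2}{3\Delta^2},\qquad \Big|\sum_{k\ne j}\frac1{a_j-a_k}\Big|\le\frac{1+\ln d}{\Delta}. \tag{5}$$

Our lower bounds rest on three observations.

(i) *Large gaps.* Replace $A$ by $\lambda A$ and remove the free evolution, which does not change the error. The resulting propagator $U_\lambda$ is generated by $G_\lambda(t)=e^{i\lambda At}V(t)e^{-i\lambda At}$. As $\lambda\to\infty$, it converges to the propagator $\bar U$ of $\bar V(t)=\sum_jP_jV(t)P_j$.

Indeed, $M(t)=\int_0^t(G_\lambda-\bar V)$ tends to zero uniformly by the Riemann–Lebesgue lemma. Integrating $\frac{d}{dt}(\bar U^\dagger U_\lambda)=-i\bar U^\dagger\dot MU_\lambda$ by parts gives
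$$\|U_\lambda-\bar U\|\le\sup_t\|M(t)\|\Big(1+2\int_0^\tau\|V\|\Big).$$
By dominated convergence in $l$, a device of error at most $\epsilon$ still has error at most $\epsilon$ when $V$ is replaced by $\bar V$.

(ii) *Random bases.* Let the eigenbasis of $A$ be Haar distributed, and include this average in $\mathbb E$. The traceless matrices form an irreducible representation of $U(d)$ of dimension $d^2-1$. The traceless part of $|k\rangle\langle j|$ has squared norm $1-\delta_{jk}/d$. For a fixed system–apparatus operator $Y$ with $\operatorname{tr}_sY=0$, Schur orthogonality therefore gives
$$\mathbb E\,\big\|\langle j|Y|k\rangle|0\rangle\big\|^2=\frac{1-\delta_{jk}/d}{d^2-1}\,\langle0|\operatorname{tr}_sY^\dagger Y|0\rangle. \tag{6}$$

(iii) *Angles.* Let $|\Omega\rangle$ be a maximally entangled state of the system and a spectator. Put $\Psi=|\Omega\rangle|0\rangle$, and include $\mathbb E$ in scalar products. For a propagator $U$, define $\angle U=\arccos\operatorname{Re}\langle\Psi|U\Psi\rangle$. The triangle inequality on the sphere shows that $\angle$ is subadditive under products.

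Suppose $G(t)$ generates $U$, and let $h=\cos\angle U$. Then $\dot h=\operatorname{Im}\langle G\Psi|U\Psi-h\Psi\rangle$, so $|\dot h|\le\|G\Psi\|\sqrt{1-h^2}$. It follows that
$$\angle U(\tau)\le\int_0^\tau\|G(t)\Psi\|\,dt. \tag{7}$$

The mean entanglement fidelity $\mathcal F=\mathbb E\langle\Omega|(\Phi\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)|\Omega\rangle$ of the associated channel is at least $|\langle\Psi|U\Psi\rangle|^2$. For $\mathcal P_A$ it equals $1/d$. Error at most $\epsilon$ therefore implies
$$\cos^2\angle U\le\mathcal F\le\epsilon+1/d. \tag{8}$$

*An optimal apparatus without pointer states.—* Put $\nu=g/\sqrt{d+1}$ and $\theta_0=\arccos(1/\sqrt d)$.

**Theorem 1.** *The least worst-case error $\mathcal E(\tau)$ over all devices of strength at most $g$ satisfies*
$$0\le\mathcal E(\tau)-\Big[\cos^2\min(\nu\tau,\theta_0)-\frac1d\Big]\le(6+2\ln d)\frac\sigma\Delta. \tag{9}$$
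*The upper bound is achieved by a closed apparatus with $d^2$ levels and a time-independent, $U(d)$-invariant coupling of norm at most $g$. In particular, for $0<\epsilon<1-1/d$,*
$$\tau_{\rm app}(\epsilon)\ge\sqrt{d+1}\;\theta_\epsilon/g,$$
*with equality in the limit $\Delta\to\infty$.*

Comparison with (2) shows that the pointer basis is worth exactly a factor $\sqrt{d+1}$ in time. The remainder in (9) is small once $g\ll\sqrt d\,\Delta/\ln d$, which for large $d$ allows $g\gg\Delta$.

For the lower bound, Eqs. (4) and (6) give
$$\|\bar V(t)\Psi\|^2=\frac1d\sum_j\mathbb E\big\|\langle j|V(t)|j\rangle|0\rangle\big\|^2\le\frac{g^2}{d+1}.$$
Thus $\angle\bar U\le\nu\tau$ by (7), and (8) gives the first inequality in (9).

For the construction we may assume $\nu\tau\le\theta_0$, since otherwise we lower the strength. Let the apparatus space be $\mathbb C|0\rangle$ plus the space of traceless $d\times d$ matrices with the Hilbert–Schmidt product. Write $|X\rangle$ for the vector belonging to the matrix $X$. With an orthonormal basis $t_\alpha$ of traceless Hermitian matrices, set
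$$V=\sigma\sum_\alpha t_\alpha\otimes\big(|t_\alpha\rangle\langle0|+|0\rangle\langle t_\alpha|\big). \tag{10}$$
This coupling does not depend on the choice of the $t_\alpha$, so it is $U(d)$ invariant. Since $\sum_\alpha t_\alpha^2=(d-1/d)I$, it has norm $g$.

Let $E_{jk}=|j\rangle\langle k|$ and $s_j=(P_j-I/d)/\sqrt{1-1/d}$. These $s_j$ have the overlaps required in (1). Fix $j$, and define the orthonormal vectors
$$u_0=|j\rangle|0\rangle,\qquad u_j=|j\rangle|s_j\rangle,\qquad u_k=|k\rangle|E_{jk}\rangle\quad(k\ne j).$$
Completeness of the $t_\alpha$ and the identity $\nu=\sigma\sqrt{1-1/d}$ give
$$Vu_0=\nu u_j+\sigma\sum_{k\neq j}u_k,\qquad Vu_j=\nu u_0,\qquad Vu_k=\sigma u_0 .$$
The span of these vectors is therefore invariant under $H$. The spans for different $j$ are mutually orthogonal.

Under $A-a_j$, the vectors $u_0$ and $u_j$ have energy zero, while $u_k$ has energy $a_k-a_j$. The resonant part of the motion is
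$$\xi(t)=\cos(\nu t)\,u_0-i\sin(\nu t)\,u_j=|j\rangle|O_j(\nu t)\rangle.$$
To control the rest, define
$$b=\sigma\sum_{k\ne j}\frac{u_k}{a_k-a_j},\qquad D=\sum_{k\ne j}\frac1{a_k-a_j},\qquad \chi(t)=\xi(t)-\cos(\nu t)\,b .$$
Direct substitution gives
$$(H-a_j-i\partial_t)\chi=-\sigma^2D\cos(\nu t)\,u_0-i\nu\sin(\nu t)\,b .$$
We apply Duhamel's formula and add the differences between $\chi$ and $\xi$ at the two endpoints. Using $\nu\tau\le\pi/2$, $\sigma/\nu\le\sqrt2$ and (5), we obtain
$$\big\|e^{-i(H-a_j)\tau}u_0-\xi(\tau)\big\|\le2\|b\|+\frac{\sigma^2|D|}{\nu}\le(6+2\ln d)\frac\sigma\Delta .$$
The invariant subspaces are orthogonal, so the same bound holds in operator norm between the true isometry and $|j\rangle\mapsto e^{-ia_j\tau}|j\rangle|O_j(\nu\tau)\rangle$. The latter has error at most $\cos^2\nu\tau-1/d$, as shown after (1). This proves Theorem 1. ∎

At $\nu\tau=\theta_0$ the states $|O_j\rangle$ are orthonormal, so the apparatus also holds a record. These states depend on $A$ through $s_j$, although the coupling (10) does not. This gives a concrete answer to the question in Ref. [2] of how one apparatus finds suitable pointer states for every observable.

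*Reduction to the Born mixture through SMI.—* We now turn to random Hamiltonians acting on the system alone. By *static GUE noise* we mean a time-independent Hermitian matrix $V$ with density proportional to $e^{-\operatorname{tr}V^2/2\sigma^2}$. Its trace contributes only a global phase, and its traceless part has strength $g$.

This SMI also arises from a closed system with conserved total energy. Take $H=A+\sum_\alpha t_\alpha\otimes q_\alpha$, with apparatus coordinates $q_\alpha$ in Gaussian wave packets of variance $\sigma^2$. This is a joint protective measurement in the sense of Ref. [9]. The coupling (10) is its restriction to states with at most one oscillator quantum.

**Theorem 2.** *(a) For every $A$ with gap at least $\Delta$, static GUE noise has error at most*
$$\Big(1-\frac1d\Big)e^{-x}+\frac{2\sigma}{\Delta}\sqrt{4+x}. \tag{11}$$
*(b) If $x<(d-1)/4$, every SMI of strength at most $g$ has worst-case error at least*
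$$\Big(1-\frac1d\Big)\exp\Big[-\frac{x}{1-4x/(d-1)}\Big]. \tag{12}$$

For $0<\epsilon<1-1/d$, put $L=\ln[(1-1/d)/\epsilon]$. The theorem gives
$$\frac{L}{1+4L/(d-1)}\le\lim_{\Delta\to\infty}\sigma^2\tau_{\rm SMI}^2\le L,$$
and the lower bound holds for every $\Delta$. When $L\ll d$, GUE noise is thus asymptotically optimal among all SMIs, including non-Gaussian and time-dependent ones. The optimal time is $\sqrt{dL}/g$ to leading order. The apparatus (10), by contrast, needs less than $\frac\pi2\sqrt{d+1}/g$ at any accuracy in the same limit.

To prove (a), note that $\|V\|$ is of order $g$ and may far exceed $\Delta$, so perturbation theory in operator norm is not enough. We use an exact formula instead. Put $u=-i\tau$, $s=\sigma^2u$ and $K=e^{u(A+V)}$. Brézin and Hikami [13, Eq. (2.16)] showed that
$$\mathbb E\operatorname{tr}K=\frac{e^{\sigma^2u^2/2}}{s}\oint\frac{dz}{2\pi i}\,e^{uz}\prod_k\Big(1+\frac s{z-a_k}\Big),$$
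where the contour encloses all the $a_k$. Both sides are entire in the $a_k$. Since $\partial_{a_j}\operatorname{tr}K=uK_{jj}$, differentiation gives
$$\mathbb E K_{jj}=\frac{e^{\sigma^2u^2/2}}{u}\oint\frac{dz}{2\pi i}\,\frac{e^{uz}R(z)}{(z-a_j)^2},\qquad R(z)=\prod_{k\ne j}\Big(1+\frac s{z-a_k}\Big).$$

We want to compare $K_{jj}$ with the first-order random phase $e^{uV_{jj}}$, so we define $Z_j=\mathbb E[e^{-uV_{jj}}K_{jj}]$. Completing the square in $V_{jj}$ multiplies the last formula by $e^{\sigma^2u^2/2}$ and shifts $a_j$ to $a_j-s$. With $\delta_k=a_j-a_k$, the residues at $a_j-s$ and at the $a_m$ then give
$$
\begin{aligned}
Z_j={}&e^{ua_j}\prod_{k\ne j}\frac{\delta_k}{\delta_k-s}\,\Big[1-\sum_{k\ne j}\frac{\sigma^2}{\delta_k(\delta_k-s)}\Big]\\
&+\sigma^2e^{-x}\sum_{m\ne j}\frac{e^{ua_m}}{(\delta_m-s)^2}\prod_{k\ne j,m}\Big(1+\frac s{a_m-a_k}\Big).
\end{aligned}\tag{13}
$$

We may assume $\sigma^2S\le2$, since otherwise (11) exceeds one. The number $s$ is purely imaginary, with $|s|^2=\sigma^2x$. By (5), the terms in (13) obey the following bounds:

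- The first product has modulus $\prod_{k\neq j}(1+|s|^2/\delta_k^2)^{-1/2}$, which lies in $[1-\sigma^2Sx/2,\,1]$.
- The sum in the bracket has modulus at most $\sigma^2S$.
- Each product in the second line has modulus at most $e^{\sigma^2Sx/2}\le e^x$, so that whole line has modulus at most $\sigma^2S$.

Consequently
$$1-|Z_j|\le\sigma^2S\,(2+x/2). \tag{14}$$
The mean level shifts, which can grow like $\ln d$, do not enter this estimate.

Now define the random diagonal unitary $K_1=\sum_je^{i\arg Z_j}e^{uV_{jj}}P_j$. Conjugating $V$ by a diagonal unitary preserves its law and leaves $K_1$ unchanged. Hence $\mathbb E K_1^\dagger K$ is diagonal, and its entries are $|Z_j|$.

For any pure input $\psi$ of system and spectator, the functions $V\mapsto K\psi$ and $V\mapsto K_1\psi$ purify the two averaged outputs. Their overlap is at least $\min_j|Z_j|$. By (14), the outputs differ in trace distance by at most
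$$\sqrt{1-\min_j|Z_j|^2}\le\sigma\sqrt{S(4+x)}\le\frac{2\sigma}\Delta\sqrt{4+x}.$$
Finally, the $V_{jj}$ are independent Gaussians. Up to fixed diagonal phases, the channel of $K_1$ is therefore $e^{-x}\mathrm{id}+(1-e^{-x})\mathcal P_A$. This proves (a).

To prove (b), we use observation (i). For an SMI, $\bar U=\sum_je^{-iX_{jj}}P_j$ with $X=\int_0^\tau V_l(t)\,dt$. By (4) and Minkowski's inequality, $\mathbb E\operatorname{tr}X^2\le d\,g^2\tau^2$. In a Haar-random basis,
$$\mathcal F=\frac1d+\Big(1-\frac1d\Big)c,\qquad c=\mathbb E\cos(X_{11}-X_{22}).$$
By (8), the error is at least $(1-1/d)c$.

Let $v,v'$ be the normalized sum and difference of the first two basis vectors, so that $X_{11}-X_{22}=2\operatorname{Re}\langle v|X|v'\rangle$. Given $v$, the vector $v'$ is uniform on the unit sphere of $v^\perp\cong\mathbb C^n$, where $n=d-1$. A real coordinate on this sphere has $2k$-th moment $(1/2)_k/(n)_k$. Therefore
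$$c=\mathbb E f(y),\qquad f(y)=\sum_{k\ge0}\frac{(-y)^k}{k!\,(n)_k},\qquad y=\|Xv\|^2-\langle v|X|v\rangle^2 .$$
Moreover, $\mathbb E y=\mathbb E\operatorname{tr}X^2/(d+1)\le nx$.

The function $f$ is a positive multiple of $y^{-(n-1)/2}J_{n-1}(2\sqrt y)$. The functions $-f'$ and $f''$ have the same form with $J_n$ and $J_{n+1}$. The first positive zero of a Bessel function increases with its order [15]. Hence $f$ is decreasing and convex up to its first critical point $y_*$, and $f(y_*)<0$.

The function $w(r)=f(r^2/4)$ solves $w''+(2n-1)w'/r+w=0$, so $w^2+w'^2$ is nonincreasing. It follows that $f\ge f(y_*)$ beyond $y_*$. Thus $f(\min(y,y_*))$ is a convex, nonincreasing minorant of $f$, and Jensen's inequality gives
$$c\ge f(\min(nx,y_*)).$$

It remains to bound $f$ from below. The function $q=-f'/f$ satisfies $yq'=yq^2-nq+1$ and $q(0)=1/n$. At $q=2/n$ the right side is negative for $y<n^2/4$, so $q$ stays below $2/n$ on that interval. The first zero of $f$ therefore satisfies $n^2/4\le y_1<y_*$.

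The product formula for Bessel functions [15] reads $f(y)=\prod_k(1-y/y_k)$, with $\sum_k1/y_k=1/n$. Using $\ln(1-z)\ge-z/(1-z)$, we obtain, for $x<n/4$,
$$c\ge f(nx)\ge\exp\Big[-\frac{x}{1-4x/n}\Big].$$
This proves (b). ∎

*Decoherence time at every coupling strength.—* The second term of (11) depends on $d$ only through $\sigma$. This lets us determine the decoherence time with no weak-coupling assumption.

**Theorem 3.** *For all $d\ge2$, $g>0$, $\Delta>0$ and $0<\epsilon<1/4$,*
$$\max\Big\{\frac{\pi\sqrt{d+1}}{6g},\frac{1-4\epsilon}{\sqrt2\,\Delta}\Big\}\le\tau_{\rm app}\le\tau_{\rm SMI}\le\max\Big\{\frac{\sqrt{d\ln(2/\epsilon)}}{g},\frac{8+4\ln(2/\epsilon)}{\epsilon\Delta}\Big\}.$$
*At fixed $\epsilon$, both times are therefore $\Theta(\sqrt d/g+1/\Delta)$, with constants independent of $d$, $g$ and $\Delta$.*

The first lower bound follows from Theorem 1, since $\theta_\epsilon\ge\pi/6$.

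The second is the standard distinguishability argument [10]. Let $A$ and $A'$ equal $\Delta\sigma_z/2$ and $\Delta\sigma_x/2$ on two levels. Let them agree on the remaining levels, placed at $3\Delta/2,5\Delta/2,\dots$. Their channels differ by at most $\tau\|A-A'\|=\tau\Delta/\sqrt2$, while their targets differ by at least $1/2$. Hence $1/2\le2\epsilon+\tau\Delta/\sqrt2$.

For the upper bound, put $x_0=\ln(2/\epsilon)$ and use GUE noise of width
$$\sigma'=\min\Big\{\sigma,\frac{\epsilon\Delta}{4\sqrt{4+x_0}}\Big\}$$
for the time $\sqrt{x_0}/\sigma'$. Each term in (11) is then at most $\epsilon/2$. The stated bound follows from $\sigma\ge g/\sqrt d$ and $\sqrt{x_0(4+x_0)}\le x_0+2$. ∎

Increasing the coupling thus shortens the decoherence time until $g$ is of order $\sqrt d\,\Delta$. Beyond that point it gains at most a constant factor.

*Fixed spectra and degenerate observables.—* Observation (i) uses observables with arbitrarily large gaps. One might hope to do much better with a device tuned to the resonances of a single known spectrum. At weak coupling this is impossible.

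**Proposition 4.** *Fix a spectrum with gap at least $\Delta$. Suppose a device with $\|V_l(t)\|\le g$, which may depend on this spectrum, has error at most $\epsilon<1-1/d$ for every eigenbasis. Then*
$$\sigma\tau\ge\theta_\epsilon-C\sqrt{g/\Delta},$$
*where $C$ is an absolute constant.*

We use short time windows, as is done for frequency sensing in Ref. [16]. The Montgomery–Vaughan inequality [17], in dual form, states that for an interval $J$ and a vector-valued function $B$,
$$\sum_k\Big\|\int_Je^{-ia_kt}B(t)\,dt\Big\|^2\le\Big(|J|+\frac{2\pi}\Delta\Big)\int_J\|B\|^2 .$$
Let $G(t)=e^{iAt}V(t)e^{-iAt}$. Apply (6) to $Y=\int_Je^{i(a_j-a_k)t}V(t)\,dt$, and sum over $j$ and $k$ using this inequality. For $|J|\le T$ the result is
$$\Big\|\int_JG\Psi\,dt\Big\|^2\le\sigma^2T\Big(T+\frac{2\pi}{\Delta}\Big).$$

The propagator over the window satisfies $(U-I)\Psi=-i\int G\Psi-i\int G(U-I)\Psi$. Since $\|G\|\le g$, Gronwall's lemma gives
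$$\|(U-I)\Psi\|\le\sigma e^{gT}\sqrt{T(T+2\pi/\Delta)}.$$

Put $\kappa=\sqrt{g/\Delta}$ and $T=\kappa/g$. We may assume $\kappa$ is small, since otherwise a large $C$ makes the claim trivial. Then $\sigma T\le\kappa$, and each window contributes an angle at most $\sigma T(1+O(\kappa))$. There are at most $\tau/T+1$ windows. Subadditivity and (8) give $\theta_\epsilon\le(\sigma\tau+\kappa)(1+O(\kappa))$, which proves the claim. ∎

Since $1/\sigma=\sqrt{d-1/d}/g$, this bound matches Theorem 1 as $g/\Delta\to0$, up to a factor $\sqrt{1-1/d}$.

For a degenerate observable, the number of outcomes takes the place of the dimension. Let $A$ have $N\ge2$ eigenspaces, each of dimension $r=d/N$, and put $\mathcal P_A(\rho)=\sum_iP_i\rho P_i$. Observation (i) still applies. The limiting channel $\bar\Phi$ conserves every Born weight $\operatorname{tr}P_i\rho$, although it may act inside the eigenspaces. We measure the remaining coherence between eigenspaces by $\frac12\|\bar\Phi-\bar\Phi\circ\mathcal P_A\|_\diamond$.

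**Proposition 5.** *For $g\tau\le\pi\sqrt N/2$, every device leaves worst-case coherence at least $\cos^2(g\tau/\sqrt N)-1/N$. For every $\tau>0$, static GUE noise leaves at most $N/(g\tau)^2$.*

For the lower bound, (6) gives $\|\bar V\Psi\|^2\le g^2(rd-1)/(d^2-1)\le g^2/N$. The channel $\bar\Phi\circ\mathcal P_A$ has entanglement fidelity at most $1/N$, because $\bar\Phi$ preserves each eigenspace. The argument of (iii) then applies.

For GUE noise, the blocks $P_iVP_i$ are independent $r\times r$ GUE matrices. Hence $\bar\Phi-\bar\Phi\circ\mathcal P_A=\mu^2(\mathrm{id}-\mathcal P_A)$, where $\mu$ is the Fourier transform of their normalized level density. In units of $\sigma$ this density is $r^{-1}\sum_{k<r}\psi_k^2$, where the $\psi_k$ are the orthonormal Hermite functions.

The recurrence $2\psi_k'=\sqrt k\,\psi_{k-1}-\sqrt{k+1}\,\psi_{k+1}$ shows that the density has derivative $-\psi_r\psi_{r-1}/\sqrt r$. This derivative has $L^1$ norm at most $1/\sqrt r$. Integration by parts gives $\mu^2\le1/(r\sigma^2\tau^2)\le N/(g\tau)^2$. ∎

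*Conclusion and outlook.—* An SMI with no preferred basis does produce the Born mixture of an observable, provided the observable drives the system. In this setting we have answered both questions left open in Ref. [2]. An isotropic Gaussian interaction of strength $g$ makes each matrix element of the system Hamiltonian fluctuate on the scale $\sigma\simeq g/\sqrt d$, and free evolution returns as $g\to0$. The optimal decoherence time is $\Theta(\sqrt d/g+1/\Delta)$. For large gaps its constant is exact for a general apparatus in every dimension, and asymptotically exact for SMIs.

These results have limits. They concern the reduced or averaged state, so they do not select a single outcome or derive the probabilistic meaning of that state. The dependence on $\epsilon$ of the $1/\Delta$ term in Theorem 3 is not matched by our lower bound, and smooth switching may improve it. We also do not know whether the factor $\ln d$ in (9) can be removed. For degenerate observables we have treated only the large-gap limit, and the cost of also preserving the state within each eigenspace remains open.
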